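\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\bgm}{B\mathbb{G}_m}
\newcommand{\LL}{\operatorname{L}}
\newcommand{\IndL}{\operatorname{IndL}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Coh}{\operatorname{Coh}}
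\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Grad}{\operatorname{Grad}}
\newcommand{\Filt}{\operatorname{Filt}}
\newcommand{\wmax}{\mathrm{wt}^{\max}}
\newcommand{\wmin}{\mathrm{wt}^{\min}}

\title[A maximum principle for limit categories]{Semiorthogonal decompositions
of limit categories via a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Toda recently proved that the limit category of a quasi-smooth symmetric stack
with a suitable $\Theta$-stratification is compactly generated, and that its
compact objects have a semiorthogonal decomposition with one component for each
stratum. We give a short proof of this theorem.

The new step is a maximum principle: along certain lines of cocharacters, the
amount by which a complex violates the defining weight bound is convex wherever
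it is positive. This replaces both the use of Koszul duality and the earlier
theorem for symmetric representations of reductive groups. It also shows that
the stratification need not come from numerical data, and that the centers of the
strata need not have good moduli spaces.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Overview}
The limit category of a quasi-smooth symmetric stack $\fM$ is cut out of
$\Coh(\fM)$ by one weight bound for each map $\bgm\to\fM$. The main theorem
of~\cite{Toda} decomposes this category along a $\Theta$-stratification. Its
difficult part concerns a single stratum $\fS\subset\fM$. The window theorem
extends a complex from $\fM\setminus\fS$ to $\fM$, but it controls the weights of
the extension only for the cocharacter $\lambda$ which defines $\fS$. One has to
show that the bounds for all other cocharacters $\nu$ follow.

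We prove this directly, by studying one piecewise linear function on the line
$\nu+\mathbb{R}\lambda$.

\subsection{Background}
Limit categories were introduced by P{\u a}durariu and Toda~\cite{PT}, for stacks
with self-dual cotangent complex, as the automorphic side of their Dolbeault
geometric Langlands conjecture. For linear quotient stacks, categories of this kind
go back to {\v S}penko--Van den Bergh~\cite{SVdB} and to the magic windows of
Halpern-Leistner--Sam~\cite{HLS}. Compact generation and the semiorthogonal
decomposition were obtained in~\cite{PT} for moduli stacks of Higgs bundles. Toda
extended them to symmetric stacks in~\cite{Toda}, and applied them to sheaves on
surfaces in~\cite{Toda2}.

\subsection{The decomposition theorem}\label{subsec:main}
Let $I\subset\mathbb{R}_{\geq0}$ be a set which contains $0$ and has finitely many
elements in each bounded interval, and put $I_{>0}=I\setminus\{0\}$. Let $\fM$ be a
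derived stack with a $\Theta$-stratification indexed by $I$. Thus $\fM$ is the
increasing union of open substacks $\fM_{\preceq\mu}$ for $\mu\in I$, and for
$\mu>0$ the complement in $\fM_{\preceq\mu}$ of the preceding open substack is a
$\Theta$-stratum
\begin{align*}
 \fZ_\mu\xleftarrow{\ q_\mu\ }\fS_\mu\xrightarrow{\ p_\mu\ }\fM_{\preceq\mu}
\end{align*}
with center $\fZ_\mu$. We write
$j\colon\fM^{\mathrm{ss}}:=\fM_{\preceq0}\hookrightarrow\fM$, and we assume:
\begin{enumerate}
\item[(A)] each $\fM_{\preceq\mu}$ is a quasi-smooth symmetric QCA stack with
separated diagonal;
\item[(B)] for each $k$-point $\lambda\colon\bgm\to\fM$ of a center $\fZ_\mu$, the
representation $\cH^{-1}(\lambda^*\bL_{\fM})$ has no negative weights.
\end{enumerate}
For a linear form $\delta\in\mathrm{CL}(\fM)_{\mathbb{Q}}^\vee$, put
$\delta_\mu=\delta|_{\fZ_\mu}+\frac12\delta_P(\det\bL_{p_\mu})|_{\fZ_\mu}$. This
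notation is explained in Subsection~\ref{subsec:graded}, and the categories
$\LL(\fM)_\delta\subset\IndL(\fM)_\delta$ are recalled in
Definition~\ref{def:limit}.

\begin{thm}[Theorem~\ref{thm:general}]\label{thm:intro}
Under {\rm(A)} and {\rm(B)}, the category $\IndL(\fM)_\delta$ is compactly
generated. There are fully faithful functors $\Upsilon_\mu$ and $j_!$ which give a
semiorthogonal decomposition of its compact objects
\begin{align*}
 \LL(\fM)_\delta=\left\langle\Upsilon_\mu\LL(\fZ_\mu)_{\delta_\mu},\
 j_!\LL(\fM^{\mathrm{ss}})_\delta:\mu\in I_{>0}\right\rangle,
\end{align*}
with $\mu$ decreasing from left to right. The functor $j_!$ is left adjoint to
$j^*\colon\LL(\fM)_\delta\to\LL(\fM^{\mathrm{ss}})_\delta$.
\end{thm}

This contains~\cite[Theorem~1.1]{Toda}, which has two further hypotheses: that the
stratification is defined by a linear form and a quadratic norm, and that each
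$\fZ_\mu$ has a good moduli space.

\subsection{Comparison of the two proofs}
The proof in~\cite{Toda} takes slices at the closed points of a center, enlarges
them to symmetric stacks, and passes by Koszul duality to matrix factorizations.
It then applies the theorem for symmetric representations of reductive
groups~\cite[Theorem~6.13]{PT}, which is carried over to \'etale neighborhoods by
means of the decomposition theorem of~\cite{BPT}.

Our argument runs as follows. Let $e(\cE,\nu)$ be the amount by which the largest
$\nu$-weight of $\cE$ exceeds its permitted bound. For the window extension $\cE$
of an object of the limit category, and a cocharacter $\nu$ commuting with
$\lambda$, consider
\begin{align*}
 \varphi(t)=e(\cE,\nu+t\lambda).
\end{align*}
Suppose that $\varphi(t)>0$. The bound holds outside $\fS$, so the part of $\cE$ of
top weight for $\nu+t\lambda$ is supported on $\fS$. A Koszul complex then forces
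its $\lambda$-weights to spread over a long interval, and this implies that
$\varphi$ is convex at $t$. Hence $\max(\varphi,0)$ is convex on $\mathbb{R}$. By the
window condition it vanishes for $t\ll0$ and does not increase for $t\gg0$, so it is
zero.

Two substantial results are taken from the literature: Halpern-Leistner's window
theorem~\cite{HL}, and the local structure theorem of~\cite{AHR,AHHR}, which we need
only for tori. The window theorem and the local structure theorem are also inputs
to~\cite{Toda}, and neither concerns limit categories. Every property of limit
categories that we use is proved below.

The steps around the maximum principle are not new. The choice of window, the
behavior of limit categories under $\Upsilon$, and the removal of the extra
semiorthogonal factors follow~\cite{Toda}, which builds on~\cite{PT}. The passage to
infinitely many strata goes back to Drinfeld--Gaitsgory~\cite{DG2}. The estimate in
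Lemma~\ref{lem:koszul} is the familiar reason why a window contains no object
supported on the stratum, see~\cite{Segal}; compare also the use of weight components
for a rank two torus in~\cite[Section~5]{Rennemo}. Our contribution is
Proposition~\ref{prop:max}, where this estimate is read as a convexity statement.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} states the facts on $\Theta$-strata and charts that we
import. Section~\ref{sec:excess} rewrites the definition of limit categories in terms
of the function $e$, and computes $e$ in a chart and along a stratum.
Section~\ref{sec:sod} proves the maximum principle and deduces
Theorem~\ref{thm:intro}.

\subsection{Notation and conventions}
The ground field $k$ is algebraically closed of characteristic zero. Stacks are derived
algebraic stacks, locally of finite presentation over $k$, and quasi-separated as
in~\cite{DG1}. Functors and fiber products are derived. A stack is \emph{QCA} if it is
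quasi-compact, its stabilizers are affine, and its classical inertia is finitely
presented. A stack or a morphism is \emph{quasi-smooth} if its cotangent complex is
perfect of amplitude $[-1,1]$. Quasi-smooth morphisms have finite Tor-dimension, so
pull-back along them preserves $\Coh$ and commutes with $\bD=\cH om(-,\cO)$.

The stabilizer of $x\in\fM(k)$ is denoted by $G_x$. A quasi-smooth stack $\fM$ is
\emph{symmetric} if the class of $\bL_{\fM}|_x$ in $K(BG_x)$ is self-dual for all $x$.

For a complex $K=\bigoplus_wK_w$ of $\Gm$-representations, $\wmax K$ and $\wmin K$ are
the supremum and the infimum of the weights of its cohomology. In particular
$\wmax0=-\infty$. For $K\in\Coh(\bgm)$ we put
\begin{align*}
 c_+(K)=\sum_{w>0}w\,\chi(K_w),\quad c_-(K)=\sum_{w<0}w\,\chi(K_w),\quad c_1=c_++c_-,
\end{align*}
where $\chi$ is the Euler characteristic. For a vector space $V$ we put
$V[-1]=\Spec\Sym(V^\vee[1])$. In a semiorthogonal decomposition, there are no morphisms
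from right to left.

\section{\texorpdfstring{$\Theta$}{Theta}-strata, windows and torus charts}
\label{sec:prelim}
This section fixes notation and states the results that we quote. Throughout, $\fM$ is
a quasi-smooth QCA stack.

\subsection{Graded points and linear forms}\label{subsec:graded}
Let $\Theta=\mathbb{A}^1/\Gm$, and let $\Filt(\fM)$ and $\Grad(\fM)$ be the stacks of
maps to $\fM$ from $\Theta$ and from $\bgm$. A \emph{graded point} is a map
$\nu\colon\bgm\to\fM$, that is, a point $x\in\fM(k)$ with a cocharacter of $G_x$. We
write cocharacters additively, so $-\nu$ is the inverse of $\nu$.

A linear form $\delta\in\mathrm{CL}(\fM)_{\mathbb{Q}}^\vee$ on the component lattice
amounts to a locally constant function $\delta\colon\Grad(\fM)\to\mathbb{Q}$ which is
linear on the cocharacters of $T$, for every torus $T$ and every map $BT\to\fM$. A line
bundle $\mathcal{L}$ gives the linear form
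$\delta_P(\mathcal{L})(\nu)=c_1(\nu^*\mathcal{L})$.

\subsection{\texorpdfstring{$\Theta$}{Theta}-strata}\label{subsec:strata}
We recall some standard facts from~\cite[Sections~1 and~3.1]{HL}. A
\emph{$\Theta$-stratum} is an open and closed substack $\fS\subset\Filt(\fM)$ on which
evaluation at $1$ is a closed immersion $p\colon\fS\to\fM$. Evaluation at $0$ is a map
$q\colon\fS\to\fZ$ onto an open and closed substack $\fZ\subset\Grad(\fM)$, the
\emph{center}, and $q$ has a canonical section $\sigma$. Restriction to $\fZ$ means
pull-back along $\sigma$ or $p\sigma$. We write
$j\colon\fM^\circ=\fM\setminus\fS\hookrightarrow\fM$.

A point $z\in\fZ(k)$ is a graded point $\lambda_z=(x,\lambda)$ of $\fM$, and its
stabilizer is the centralizer of $\lambda$ in $G_x$. Hence $\lambda_z$ is also a graded
point of $\fZ$. These central cocharacters give a decomposition
$\Coh(\fZ)=\bigoplus_{w\in\mathbb{Z}}\Coh(\fZ)_w$, with respect to which
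\begin{align}\label{eq:cot}
\begin{aligned}
 \bL_{\fS}|_{\fZ}&\cong(\bL_{\fM}|_{\fZ})^{\leq0},&
 \bL_{\fZ}&\cong(\bL_{\fM}|_{\fZ})^{0},\\
 \bL_p|_{\fZ}&\cong(\bL_{\fM}|_{\fZ})^{>0}[1],&
 \bL_q|_{\fZ}&\cong(\bL_{\fM}|_{\fZ})^{<0}.
\end{aligned}
\end{align}
The stacks $\fS$ and $\fZ$ are quasi-smooth and QCA, and $q$ is quasi-smooth. So there
is a functor
\begin{align*}
 \Upsilon=p_*q^*\colon\Coh(\fZ)\to\Coh(\fM).
\end{align*}
By~\eqref{eq:cot}, $\fZ$ is symmetric if $\fM$ is.

Multiplication on $\Theta$ gives a map $\Theta\times\fS\to\fS$ which is the identity
over $1$ and is $\sigma q$ over $0$. Consequently,
\begin{align}\label{eq:special}
 \text{every graded point $\nu$ of $\fS$ specializes to $\sigma q\nu$ in $\Grad(\fS)$.}
\end{align}

\subsection{The window theorem}
Condition (B) for the stratum $\fS$ reads
\begin{align}\label{eq:dag}
 \cH^{-1}(\lambda_z^*\bL_{\fM})\text{ has weights $\geq0$ for all }z\in\fZ(k).
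 \tag{$\dagger$}
\end{align}
If $\fZ$ is connected, the integer $\eta=c_+(\lambda_z^*\bL_{\fM})$ does not depend on
$z$.

\begin{thm}[{\cite[Theorem~3.3.1 and Proposition~3.2.6]{HL}}]\label{thm:window}
Assume that $\fM$ has separated diagonal, that $\fZ$ is connected, and
that~\eqref{eq:dag} holds. For $m\in\mathbb{R}$, let $\cW(m)\subset\Coh(\fM)$ consist of
the objects $\cE$ such that
\begin{align*}
 \wmin\lambda_z^*\cE>m,\quad\wmin\lambda_z^*\bD\cE\geq-m-\eta\quad
 \text{for all }z\in\fZ(k).
\end{align*}
Then $j^*\colon\cW(m)\to\Coh(\fM^\circ)$ is an equivalence, $\Upsilon$ is fully faithful
on each $\Coh(\fZ)_w$, and
\begin{align*}
 \Coh(\fM)=\left\langle\ldots,\Upsilon\Coh(\fZ)_{\lfloor m\rfloor},\ \cW(m),\
 \Upsilon\Coh(\fZ)_{\lfloor m\rfloor+1},\ldots\right\rangle.
\end{align*}
\end{thm}

We take this theorem in exactly the generality in which it is quoted and used
in~\cite[Subsection~2.6]{Toda}; the introduction of~\cite{HL} phrases its results for
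affine diagonal. The hypothesis on the diagonal enters our proof nowhere else.

\subsection{Torus charts}
Let $x\in\fM(k)$ and let $T\subset G_x$ be a torus. Consider the $T$-representations
$Y=\cH^0(\bT_{\fM}|_x)$ and $V=\cH^1(\bT_{\fM}|_x)$. The following is a standard form of
the local structure theorem.

\begin{lemma}\label{lem:chart}
There are a smooth affine $T$-scheme $U$, an equivariant map $\kappa\colon U\to V$ with
derived zero locus $X$, a fixed point $o\in X(k)$, and a smooth map
\begin{align*}
 g\colon X/T\to\fM
\end{align*}
which sends $o$ to $x$, induces the inclusion $T\subset G_x$, and induces an isomorphism
$T_oU=T_oX\to Y$ of Zariski tangent spaces.
\end{lemma}

\begin{proof}
By~\cite[Theorem~1.1]{AHR}, there are an affine $T$-scheme $X_0$ with a fixed point $o$
and a smooth map $X_0/T\to\fM^{\mathrm{cl}}$ under which the preimage of $BG_x$ is
$\{o\}/T$. By~\cite[Theorem~1.13]{AHHR}, this map is the base change to
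$\fM^{\mathrm{cl}}$ of a smooth map $g$ to $\fM$. Quasi-coherent sheaves on $X_0/T$ have
no higher cohomology, so the $T$-torsor $X_0$ extends to the source of $g$. The source
is therefore $X/T$, with $X$ affine and quasi-smooth. The relative tangent complex of
$g$ at $o$ is $\operatorname{Lie}G_x/\operatorname{Lie}T$, so $g$ induces isomorphisms
on $\cH^0$ and $\cH^1$ of the tangent complexes at $o$.

Embed $X$ equivariantly in a representation $Y'$, and lift a basis of weight vectors of
the conormal space at $o$. This presents $X$, near $o$, as the derived zero locus of an
equivariant map $\kappa'\colon Y'\to V'$. Split
$V'=V\oplus\operatorname{im}(d\kappa'|_o)$. Let $U$ be the zero locus of the second
component of $\kappa'$, which is smooth at $o$, and let $\kappa$ be the first component.
Finally shrink $U$ by inverting an invariant function. This is possible because invariant
functions separate the fixed point $o$ from any closed invariant subset not containing
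it.
\end{proof}

\section{Limit categories and the excess function}\label{sec:excess}
In this section we attach a number $e_\delta(\cE,\nu)$ to a complex and a graded point,
and compute it in three situations. Unless stated otherwise, $\fM$ is a quasi-smooth
symmetric QCA stack and $\delta\in\mathrm{CL}(\fM)_{\mathbb{Q}}^\vee$.

\subsection{Definition of limit categories}
A \emph{regularization} of a graded point $\nu$ is a quasi-smooth map
$\nu_V\colon V[-1]/\Gm\to\fM$ extending $\nu$, where $V$ is a finite-dimensional
$\Gm$-representation. With $\iota\colon V[-1]/\Gm\to\bgm$ the projection, put
\begin{align*}
 F_V=\iota_*\nu_V^*\colon\Coh(\fM)\to\Coh(\bgm).
\end{align*}

\begin{defn}[{\cite[Subsection~3.2]{Toda}}]\label{def:limit}
The category $\LL(\fM)_\delta$ consists of those $\cE\in\Coh(\fM)$ such that, for every
graded point $\nu$ and every regularization, the weights of $F_V(\cE)$ lie in
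\begin{align*}
 \left[c_-(V^\vee)+\tfrac12c_-(\nu^*\bL_{\fM}),\
 c_+(V^\vee)+\tfrac12c_+(\nu^*\bL_{\fM})\right]+\delta(\nu).
\end{align*}
If $\fM$ is only locally QCA, then $\IndL(\fM)_\delta$ is the limit of the categories
$\Ind(\LL(\mathfrak{U})_\delta)$ over the QCA open substacks $\mathfrak{U}$, along the
restriction functors, and $\LL(\fM)_\delta$ is its subcategory of compact objects.
\end{defn}

We define the \emph{excess} of $\cE$ at $\nu$ by
\begin{align}\label{eq:excess}
 e_\delta(\cE,\nu)=\wmax F_V(\cE)-c_+(V^\vee)-\tfrac12c_+(\nu^*\bL_{\fM})-\delta(\nu)
 \in\mathbb{Q}\cup\{-\infty\}.
\end{align}
The next lemma is a form of~\cite[Lemma~4.1.2]{BPT}.

\begin{lemma}\label{lem:reg}
Every graded point $\nu$ has a regularization by $V_0=\cH^1(\nu^*\bT_{\fM})$, which we
call minimal. The excess does not depend on the regularization.
\end{lemma}

\begin{proof}
The Postnikov tower of $\Sym(V^\vee[1])$ consists of square-zero extensions by
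$\wedge^iV^\vee[i]$ for $i\geq1$. Extensions of $\nu$ to the first stage are classified
by equivariant linear maps $a\colon V\to V_0$. They extend further, uniquely up to
isomorphism, because $\cH^i(\nu^*\bT_{\fM})=0$ for $i\geq2$. The resulting map is
quasi-smooth if and only if $a$ is surjective.

Taking $a=\mathrm{id}$ gives the minimal regularization. Any other one is its composite
with a projection $V=V_0\oplus K\to V_0$. Then
$F_V(\cE)\cong F_{V_0}(\cE)\otimes\Sym(K^\vee[1])$, and the largest weight of the second
factor is $c_+(K^\vee)$.
\end{proof}

In Definition~\ref{def:limit}, the lower bound for $\nu$ is the upper bound for $-\nu$.
Hence
\begin{align*}
 \LL(\fM)_\delta=\{\cE\in\Coh(\fM):e_\delta(\cE,\nu)\leq0\text{ for all }\nu\}.
\end{align*}
Since $F_V$ is exact, a condition $e_\delta(-,\nu)\leq c$ defines a thick subcategory.
The excess is unchanged on restriction to an open substack containing the image of
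$\nu$.

\subsection{The excess in a torus chart}\label{subsec:inchart}
Take a chart as in Lemma~\ref{lem:chart}, and let $i\colon X/T\hookrightarrow U/T$ be the
inclusion. For $\cE\in\Coh(\fM)$, the complex
\begin{align*}
 P=i_*g^*\cE
\end{align*}
is perfect, since $U$ is smooth. A cocharacter $\xi$ of $T$ and a $\xi$-fixed point
$u\in X(k)$ give a graded point $\xi_u$ of $\fM$. We abbreviate $\xi_o$ to $\xi$, and put
\begin{align*}
 \rho(\xi)=c_+(\xi^*V^\vee)+\tfrac12c_+(\xi^*\bL_{\fM})+\delta(\xi).
\end{align*}

\begin{lemma}\label{lem:inchart}
If $u$ lies in the connected component of $o$ in the fixed locus $X^\xi$, then
\begin{align*}
 e_\delta(\cE,\xi_u)=\wmax_\xi(P|_u)-\rho(\xi),
\end{align*}
where the weights of $P|_u$ are taken with respect to $\xi$.
\end{lemma}

\begin{proof}
The map $V[-1]=\{u\}\times_UX\to X$ is quasi-smooth, because $\{u\}\to U$ is. Composing
with $g$ gives a regularization of $\xi_u$, and $F_V(\cE)\cong P|_u$ by base change. The
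other terms of~\eqref{eq:excess} are locally constant in $u$.
\end{proof}

\begin{cor}\label{cor:usc}
If a graded point $\nu$ specializes to a graded point $\xi$ in $\Grad(\fM)$, then
$e_\delta(\cE,\nu)\leq e_\delta(\cE,\xi)$.
\end{cor}

\begin{proof}
Take a chart with $T$ the image of $\xi$. The complex $P|_{U^\xi}$ is a finite direct sum
of perfect complexes of pure $\xi$-weight, and a summand with zero fiber at $o$ vanishes
near $o$. So $e_\delta(\cE,\xi_u)\leq e_\delta(\cE,\xi)$ for all $u$ in a neighborhood of
$o$ in $X^\xi$. Now $X^\xi/T$ is open in $\Grad(X/T)$. Moreover $\Grad(g)$ is smooth, its
cotangent complex being the weight zero part of that of $g$. Therefore these $\xi_u$ fill
an open neighborhood of $\xi$ in $\Grad(\fM)$, and this neighborhood contains $\nu$.
\end{proof}

\subsection{The excess along a \texorpdfstring{$\Theta$}{Theta}-stratum}
\label{subsec:along}
Let $\fS$ be a $\Theta$-stratum of $\fM$, and put
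\begin{align*}
 \delta'=\delta|_{\fZ}+\tfrac12\delta_P(\det\bL_p)|_{\fZ}.
\end{align*}
The last assertion of the next proposition is~\cite[Proposition~3.26]{Toda}.

\begin{prop}\label{prop:upsilon}
For $A\in\Coh(\fZ)$ and a graded point $\nu$ of $\fS$, we have
\begin{align*}
 e_\delta(\Upsilon A,p\nu)=e_{\delta'}(A,q\nu).
\end{align*}
In particular, $\Upsilon A\in\LL(\fM)_\delta$ if and only if $A\in\LL(\fZ)_{\delta'}$.
\end{prop}

\begin{proof}
Choose a regularization $V[-1]/\Gm\to\fM$ of $p\nu$. Its base change to $\fS$ is
$(\Spec R)/\Gm$, where $\Spec R$ is quasi-smooth and $\pi_0R=k$. Put $W^\vee=\pi_1R$. An
equivariant map $\Sym(W^\vee[1])\to R$ which is the identity on $\pi_1$ induces
isomorphisms on $\pi_0$ and on cotangent complexes, so $\Spec R\simeq W[-1]$. The
composite $W[-1]/\Gm\to\fS\to\fZ$ is quasi-smooth, so it regularizes $q\nu$. Base change
gives $F_V(\Upsilon A)\cong F_W(A)$.

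It remains to compare the other terms of~\eqref{eq:excess}. Omitting pull-backs to
$\bgm$, we have in $K(\bgm)$
\begin{align*}
 [W^\vee]=[V^\vee]-[\bL_p],\quad[\bL_{\fZ}]=[\bL_{\fM}]+[\bL_p]-[\bL_q].
\end{align*}
We also have
\begin{align*}
 [\bL_q]=-[\bL_p^\vee],\quad\delta'(q\nu)=\delta(p\nu)+\tfrac12c_1(\bL_p).
\end{align*}
Indeed, all terms are locally constant in $\nu$, so by~\eqref{eq:special} we may assume
that $\nu$ factors through $\sigma$. Then the first identity follows
from~\eqref{eq:cot} and the symmetry of $\fM$, and the second is the definition of
$\delta'$. In particular $c_+(\bL_q)=c_-(\bL_p)$, and therefore
\begin{align*}
 c_+(W^\vee)+\tfrac12c_+(\bL_{\fZ})+\delta'(q\nu)
 =c_+(V^\vee)+\tfrac12c_+(\bL_{\fM})+\delta(p\nu).
\end{align*}
This proves the formula. The last assertion follows because $q$ has a section,
$j^*\Upsilon A=0$, and every graded point of $\fM$ factors through $\fS$ or through
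$\fM^\circ$.
\end{proof}

If $\fZ$ is connected, we place the window at
\begin{align}\label{eq:m}
 m=\delta'(\lambda_z)=\delta(\lambda_z)-\eta/2.
\end{align}

\begin{lemma}\label{lem:lambda}
In the setting of Theorem~\ref{thm:window}, let $m$ be as in~\eqref{eq:m} and let
$z\in\fZ(k)$.
\begin{enumerate}
\item For $A\in\Coh(\fZ)_w$, the excess
$e_\delta(\Upsilon A,\pm\lambda_z)=e_{\delta'}(A,\pm\lambda_z)$ equals $\pm(w-m)$ if $z$
is in the support of $A$, and $-\infty$ otherwise.
\item For $\cE\in\cW(m)$, we have $e_\delta(\cE,\lambda_z)\leq0$ and
$e_\delta(\cE,-\lambda_z)<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For any regularization of a graded point $\nu$, the powers of the augmentation ideal of
$\Sym(V^\vee[1])$ give a finite filtration of $F_V(\cE)$ with graded pieces
$\nu^*\cE\otimes\wedge^iV^\vee[i]$. We use minimal regularizations.

(1) On $\fZ$, both $\lambda_z^*\bL_{\fZ}$ and $V$ have weight zero. So $F_V(A)$ has pure
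weight $w$. It vanishes if and only if $\lambda_z^*A$ does, that is, if and only if $z$ is
not in the support of $A$.

(2) By~\eqref{eq:dag}, $V^\vee$ has weights $\geq0$. Hence the filtration gives
\begin{align*}
 \wmin F_V(\cE)>m,\quad\wmin F_V(\bD\cE)\geq-m-\eta.
\end{align*}
Symmetry gives $c_-(\lambda_z^*\bL_{\fM})=-\eta$, so
$e_\delta(\cE,-\lambda_z)=m-\wmin F_V(\cE)<0$. The exterior algebra $\Sym(V^\vee[1])$ is
Frobenius, so
\begin{align*}
 F_V(\bD\cE)\cong F_V(\cE)^\vee\otimes\det V^\vee[\dim V].
\end{align*}
Thus $\wmax F_V(\cE)\leq m+\eta+c_+(V^\vee)$, which says that
$e_\delta(\cE,\lambda_z)\leq0$.
\end{proof}

\section{Construction of the semiorthogonal decomposition}\label{sec:sod}
We first show that the weight bounds extend across one stratum. The decomposition for one
stratum, and then for all of them, follows formally.

\subsection{The maximum principle}

\begin{prop}\label{prop:max}
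Let $\fM$ be a quasi-smooth symmetric QCA stack, and let $\fS$ be a $\Theta$-stratum
satisfying~\eqref{eq:dag}. Let $\cE\in\Coh(\fM)$ satisfy $j^*\cE\in\LL(\fM^\circ)_\delta$
and
\begin{align}\label{eq:ends}
 e_\delta(\cE,\lambda_z)\leq0,\quad e_\delta(\cE,-\lambda_z)<0\quad
 \text{for all }z\in\fZ(k).
\end{align}
Then $\cE\in\LL(\fM)_\delta$.
\end{prop}

\begin{proof}
\emph{Step 1: reduction to a function of one variable.}
We must show that $e_\delta(\cE,\nu)\leq0$ when $\nu$ factors through $\fS$.
By~\eqref{eq:special} and Corollary~\ref{cor:usc}, we may assume that $\nu$ factors
through $\fZ$. So we are given a point $z=(x,\lambda)$ of $\fZ$ and a cocharacter $\nu$ of
$G_x$ commuting with $\lambda$. Let $T\subset G_x$ be the torus generated by their images.
Take a chart for $T$, with the notation $Y,V,U,X,P,\rho$ of Lemma~\ref{lem:chart} and
Subsection~\ref{subsec:inchart}.

Let $\Pi$ be the finite set of $T$-weights of the cohomology of $P|_o$. If $\Pi$ is empty,
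the excess is $-\infty$, so assume that it is not. For a character $\beta$ of $T$, let
$y_\beta$ and $v_\beta$ be its multiplicities in $Y^\vee$ and $V^\vee$, and let $l_\beta$
be its multiplicity in the virtual representation
\begin{align*}
 [\bL_{\fM}|_x]=[Y^\vee]-[V^\vee]-[(\operatorname{Lie}G_x)^\vee].
\end{align*}
This formula, the symmetry of $\fM$, and~\eqref{eq:dag} give respectively
\begin{align}\label{eq:mult}
 l_\beta+v_\beta\leq y_\beta,\qquad l_\beta=l_{-\beta},\qquad
 v_\beta=0\ \text{ if }\langle\lambda,\beta\rangle<0.
\end{align}
By Lemma~\ref{lem:inchart}, the excess of $\cE$ at a cocharacter $\xi$ of $T$ is
\begin{align}\label{eq:f}
 f(\xi)=\max_{\alpha\in\Pi}\langle\xi,\alpha\rangle
 -\sum_\beta\left(v_\beta+\tfrac12l_\beta\right)\max(\langle\xi,\beta\rangle,0)
 -\delta(\xi).
\end{align}
The right-hand side makes sense for real cocharacters, and is positively homogeneous. Put
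\begin{align*}
 \varphi(t)=f(\nu+t\lambda),\quad t\in\mathbb{R}.
\end{align*}
This function is continuous and piecewise linear. It has finitely many break points, all
rational. Our goal is $\varphi(0)\leq0$.

\medskip
\emph{Step 2: the change of slope.}
Let $t\in\mathbb{Q}$, and let $\xi$ be an integral positive multiple of $\nu+t\lambda$.
Let $w$ be the maximum of $\langle\xi,-\rangle$ on $\Pi$, and let $\Pi_\xi\subset\Pi$ be
the subset where it is attained. At $t$, the slope of the first term of~\eqref{eq:f}
increases by
\begin{align*}
 D=\max_{\alpha\in\Pi_\xi}\langle\lambda,\alpha\rangle
 -\min_{\alpha\in\Pi_\xi}\langle\lambda,\alpha\rangle.
\end{align*}
Let $B$ be the set of characters $\beta$ with $\langle\xi,\beta\rangle=0$ and
$\langle\lambda,\beta\rangle>0$. By~\eqref{eq:mult}, the slope of the sum in~\eqref{eq:f}
increases by
\begin{align*}
 \sum_{\langle\xi,\beta\rangle=0}\left(v_\beta+\tfrac12l_\beta\right)
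 \lvert\langle\lambda,\beta\rangle\rvert
 =\sum_{\beta\in B}(v_\beta+l_\beta)\langle\lambda,\beta\rangle
 \leq\sum_{\beta\in B}y_\beta\langle\lambda,\beta\rangle=:d.
\end{align*}
So the slope of $\varphi$ increases at $t$ by at least $D-d$.

\medskip
\emph{Step 3: if $\varphi(t)>0$, then $D\geq d$.}
The assumption means that $w>\rho(\xi)$. The fixed locus $U^\xi$ is smooth. Consider its
$T$-stable subvariety
\begin{align*}
 N=\{u\in U^\xi:\lambda(s)u\to o\text{ as }s\to\infty\}.
\end{align*}
By the theorem of Bia{\l}ynicki-Birula~\cite[Theorem~4.1]{BB}, $N$ is
$\lambda$-equivariantly isomorphic to its tangent space at $o$, which is the part of $Y$
of $\xi$-weight zero and negative $\lambda$-weight. Thus the $\lambda$-weights of $N^\vee$
are positive, and their sum is $d$.

We claim that $o$ is the only point of $N\cap X$ which $g$ maps into $\fS$. Let
$C\subset N\cap X^{\mathrm{cl}}$ be the classical preimage of $\fS$. By~\eqref{eq:cot},
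the tangent space of $\fS$ at $x$ has $\lambda$-weights $\geq0$. Since $T_oN\subset Y$ has
negative weights, we get $T_oC=0$, so $o$ is an isolated point of $C$. But $C$ is closed
in $N$ and $\lambda$-stable, and every $\lambda$-orbit in $N$ has $o$ in its closure. This
proves the claim.

Since $\xi$ acts trivially on $N$, the complex $P|_N$ splits according to $\xi$-weights.
Let $Q$ be its summand of weight $w$. The set of weights of $Q|_o$ is $\Pi_\xi$. Let
$u\neq o$ be a $k$-point of $N$. If $u\notin X$, then $P|_u=0$. If $u\in X$, then the
closure of its $\lambda$-orbit joins it to $o$ in $X^\xi$, and by the claim $\xi_u$ is a
graded point of $\fM^\circ$. As $j^*\cE\in\LL(\fM^\circ)_\delta$, Lemma~\ref{lem:inchart}
gives
\begin{align*}
 \wmax_\xi(P|_u)\leq\rho(\xi)<w.
\end{align*}
In both cases $Q|_u=0$. So $Q$ is non-zero and supported at $o$, and
Lemma~\ref{lem:koszul} below gives $D\geq d$.

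\medskip
\emph{Step 4: conclusion.}
Let $\varphi_+=\max(\varphi,0)$. Its slope does not drop at a point where $\varphi>0$, by
Steps~2 and~3. It does not drop at any other point either, since $\varphi_+$ attains its
minimum there. Hence $\varphi_+$ is convex.

By~\eqref{eq:ends}, the slope of $\varphi$ is $-f(-\lambda)>0$ for $t\ll0$, and is
$f(\lambda)\leq0$ for $t\gg0$. So $\varphi_+$ vanishes for $t\ll0$, and has slope $\leq0$
for $t\gg0$. A convex function with these properties is zero. Therefore
$e_\delta(\cE,\nu)=\varphi(0)\leq0$.
\end{proof}

Step~3 relied on the following elementary estimate.

\begin{lemma}\label{lem:koszul}
Let $N$ be a $\Gm$-representation such that $N^\vee$ has positive weights, with sum $d$.
Let $Q$ be a non-zero equivariant perfect complex on $N$ supported at the origin. Then
$\wmax(Q|_0)-\wmin(Q|_0)\geq d$.
\end{lemma}

\begin{proof}
The complex $H=\Gamma(N,Q)$ has non-zero finite-dimensional cohomology. Let $a\leq b$ be
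its smallest and largest weights. The Koszul resolution of the origin gives a filtration
of $Q|_0$ with graded pieces $H\otimes\wedge^iN^\vee[i]$. The weight $a$ occurs only in
the piece $i=0$, and the weight $b+d$ only in the piece $i=\dim N$. So both occur in
$Q|_0$.
\end{proof}

\begin{remark}
One cannot make both inequalities in~\eqref{eq:ends} weak. Let
$\fM=\mathbb{A}^2/\Gm\times\bgm$, with weights $(1,-1)$ on $\mathbb{A}^2$. Let $\fS$ be the
attracting locus of $\lambda=(1,0)$, and let $\delta=(1/2,0)$. The sheaf
$\cE=\cO_{\fS}(0,1)$ vanishes on $\fM^\circ$, and $e_\delta(\cE,\pm\lambda)=0$. For
$\nu=(0,1)$, however, $\varphi$ is the constant function $1$.
\end{remark}

\subsection{The case of one stratum}

\begin{thm}\label{thm:one}
Let $\fM$ be a quasi-smooth symmetric QCA stack with separated diagonal, and let $\fS$ be a
$\Theta$-stratum satisfying~\eqref{eq:dag}. Then $\Upsilon$ is fully faithful on
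$\LL(\fZ)_{\delta'}$, the functor $j^*\colon\LL(\fM)_\delta\to\LL(\fM^\circ)_\delta$ has a
fully faithful left adjoint $j_!$, and
\begin{align*}
 \LL(\fM)_\delta=\left\langle\Upsilon\LL(\fZ)_{\delta'},\
 j_!\LL(\fM^\circ)_\delta\right\rangle.
\end{align*}
\end{thm}

\begin{proof}
First let $\fZ$ be connected, and take $m$ as in~\eqref{eq:m}. Put $\Coh(\fZ)_m=0$ if
$m\notin\mathbb{Z}$. Let $j_!$ be the inverse of the equivalence
$j^*\colon\cW(m)\to\Coh(\fM^\circ)$. By Lemma~\ref{lem:lambda}(2) and
Proposition~\ref{prop:max}, it sends $\LL(\fM^\circ)_\delta$ into $\LL(\fM)_\delta$.
Applying Lemma~\ref{lem:lambda}(1) to weight summands shows that
$\LL(\fZ)_{\delta'}\subset\Coh(\fZ)_m$. So by Theorem~\ref{thm:window} and
Proposition~\ref{prop:upsilon}, $\Upsilon$ embeds $\LL(\fZ)_{\delta'}$ in
$\LL(\fM)_\delta$, and the two subcategories are semiorthogonal.

To see that they generate, let $\cE\in\LL(\fM)_\delta$. Its factors in
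Theorem~\ref{thm:window} are $j_!j^*\cE\in\LL(\fM)_\delta$ and finitely many objects
$\Upsilon A_w$ with $A_w\in\Coh(\fZ)_w$. Suppose that the largest $w$ with $A_w\neq0$
satisfies $w>m$, and choose $z$ in the support of $A_w$. By Lemma~\ref{lem:lambda}(1),
$\Upsilon A_w$ has excess $w-m$ at $\lambda_z$, while $\cE$ and all its other factors have
smaller excess there. This is impossible, since $\Upsilon A_w$ lies in the triangulated
subcategory that they generate. So $A_w=0$ for $w>m$. Using the smallest $w$ and
$-\lambda_z$, we get $A_w=0$ for $w<m$ in the same way. What remains is a triangle
\begin{align*}
 j_!j^*\cE\to\cE\to\Upsilon A_m.
\end{align*}
Hence $\Upsilon A_m\in\LL(\fM)_\delta$, and $A_m\in\LL(\fZ)_{\delta'}$ by
Proposition~\ref{prop:upsilon}. This proves the decomposition. The triangle and
semiorthogonality also show that $j_!$ is left adjoint to $j^*$.

In general $\fZ$ has finitely many connected components, and $\fS$ is the disjoint union of
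the corresponding strata. We remove them one at a time. An object $\Upsilon A$ coming from
one component vanishes near the other strata. It therefore lies in their windows, and is the
$!$-extension of its own restriction to their complement. Objects coming from different
components are orthogonal, since their supports are disjoint. So the components assemble to
a fully faithful image of $\LL(\fZ)_{\delta'}$ under $\Upsilon$, and the theorem follows.
\end{proof}

\subsection{The general case}
We return to the setting of Subsection~\ref{subsec:main}.

\begin{thm}\label{thm:general}
Assume {\rm(A)} and {\rm(B)}. Then $\IndL(\fM)_\delta$ is compactly generated. For each
$\mu\in I$, restriction $\LL(\fM)_\delta\to\LL(\fM_{\preceq\mu})_\delta$ has a fully
faithful left adjoint $j_{\mu!}$. The functors $\Upsilon_\mu=j_{\mu!}p_{\mu*}q_\mu^*$ are
fully faithful on $\LL(\fZ_\mu)_{\delta_\mu}$. Writing $I_{>0}=\{\mu_1<\mu_2<\cdots\}$ and
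$j_!=j_{0!}$, we have
\begin{align*}
 \LL(\fM)_\delta=\left\langle\ldots,\Upsilon_{\mu_2}\LL(\fZ_{\mu_2})_{\delta_{\mu_2}},\
 \Upsilon_{\mu_1}\LL(\fZ_{\mu_1})_{\delta_{\mu_1}},\
 j_!\LL(\fM^{\mathrm{ss}})_\delta\right\rangle.
\end{align*}
\end{thm}

\begin{proof}
Put $\mu_0=0$ and $\cC_n=\LL(\fM_{\preceq\mu_n})_\delta$. By Theorem~\ref{thm:one}, the
restriction $r_n\colon\cC_n\to\cC_{n-1}$ has a fully faithful left adjoint $s_n$, and
\begin{align}\label{eq:step}
 \cC_n=\left\langle p_{\mu_n*}q_{\mu_n}^*\LL(\fZ_{\mu_n})_{\delta_{\mu_n}},\
 s_n\cC_{n-1}\right\rangle.
\end{align}
Let $\cC$ be the union of the $\cC_n$ along the embeddings $s_n$. It is idempotent complete,
because each $\cC_n$ is a thick subcategory of $\Coh(\fM_{\preceq\mu_n})$.

The category $\Ind(\cC)$ consists of the right dg-modules over $\cC$. It is therefore the
limit of the categories $\Ind(\cC_n)$ along restriction of modules by $s_n$. This
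restriction functor is continuous, and it sends $\Hom(-,\cE)$ to
$\Hom(s_n(-),\cE)=\Hom(-,r_n\cE)$. So it is $\Ind(r_n)$. Every quasi-compact open substack
of $\fM$ lies in some $\fM_{\preceq\mu_n}$, and we obtain
\begin{align*}
 \Ind(\cC)\simeq\lim_n\Ind(\cC_n)\simeq\IndL(\fM)_\delta.
\end{align*}
Hence $\IndL(\fM)_\delta$ is compactly generated and $\LL(\fM)_\delta\simeq\cC$. Under this
equivalence, restriction to $\fM_{\preceq\mu_n}$ is right adjoint to the inclusion
$j_{\mu_n!}\colon\cC_n\hookrightarrow\cC$. Iterating~\eqref{eq:step} gives the
semiorthogonal decomposition of $\cC$.
\end{proof}

\end{document}
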